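\documentclass[11pt]{amsart}
\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\End}{\operatorname{End}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\proofname}{\bf Proof}

\begin{document}

\title{The Boltzmann Weights of Six Series of Exceptional Quantum Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute closed-form expressions, in arbitrary rank, for the generating 6j-symbols (the Boltzmann weights) of the exceptional quantum subgroups of $SU(N)_{N\pm2}$, $SO(N)_{N\pm2}$ and $Sp(2N)_{N\pm1}$ arising from conformal inclusions. They give explicit unitary path models and integrable lattice models on finite graphs of Young diagrams and of strict partitions.
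\end{abstract}

\maketitle

\section{Introduction}

A quantum subgroup in the sense of Ocneanu \cite{Ocn} is described by a finite graph, together with a local action of the braiding on the paths of the graph. The entries of this action are called Boltzmann weights, or cells. They encode the 6j-symbols with two legs labelled by the generating object \cite{PZ}. The problem of finding them goes back to Di Francesco and Zuber \cite{DZ}, who sought integrable lattice models for the exceptional modular invariants. Xu proved that the weights exist for conformal inclusions \cite{Xu98}, by an argument which gives no formula. For exceptional graphs they have been computed one graph at a time: for $SU(3)$ by Ocneanu and by Evans and Pugh \cite{EP}, for $SU(4)$ by Copeland and Edie-Michell \cite{CE}, and for $G_2$ by Hill \cite{Hill}.

Conformal inclusions give seven infinite series of exceptional quantum subgroups, those of
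\[
SU(N)_{N\pm2},\qquad SO(N)_{N\pm2},\qquad Sp(2N)_{N\pm1},\qquad SU(N)_N .
\]
The first two are parameterized by Liu's Yang-Baxter relation planar algebra $\sC$ \cite{LiuYB}, the next four by Bergquist's Clifford BMW category $\sW$ \cite{Ber}, and the last by a category of Edie-Michell and Snyder \cite{ES}. The last series is governed by Hecke-Clifford algebras, whose seminormal representations are known \cite{JN,EW}. Liu and Ryba computed the generic fusion rule of $\sC$ in \cite{LR}. They observed that its 6j-symbols can be evaluated by skein theory, but at a cost which is exponential in the size of the Young diagrams.

Our aim is to compute the Boltzmann weights of the first six series in closed form. For $\sC$ at $q=e^{i\theta}$, give an edge of Young's lattice the angle $c\theta$ if it adds a cell of content $c$, and the angle $c\theta+\pi/2$ if it removes one. Let $x_\mu$ be the angle of the edge from $\lambda$ to $\mu$. On the loops at $\lambda$, the generator of $\sC$ acts by
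\begin{align}\label{Equ: intro R}
R_{\mu'\mu}=i\sqrt{p_\mu p_{\mu'}}\,\tan(x_{\mu'}-x_\mu),\qquad p_\mu=\prod_{\mu'\neq\mu}|\cot(x_\mu-x_{\mu'})| .
\end{align}
Its other blocks have size at most two. For $\sW$, the vertices are strict partitions, and each step of a path carries a number $A$ and two Clifford operators $\xi,\eta$. Apart from a scalar term which exchanges two independent steps, the crossing is
\begin{align}\label{Equ: intro T}
T=\frac D2+\frac{D\xi_1\eta_1+\xi_2\eta_2D+\eta_2D\xi_1-\xi_2D\eta_1}{A_1-A_2'},
\end{align}
where $D$ is the right side of the Kauffman skein relation.

Here is the plan. In \S\ref{Sec: categories}, we recall $\sC$ and $\sW$, and classify certain hexagons in the two graphs. This classification reduces the braid relation to three elementary cases.

In \S\ref{Sec: YB} and \S\ref{Sec: BMW}, we construct the path models for generic $q$. The complete formulas are in Theorems \ref{Thm: Main1} and \ref{Thm: Main2}.

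In \S\ref{Sec: roots}, we restrict them to finite graphs at roots of unity in Theorem \ref{Thm: Main3}. We prove in Theorem \ref{Thm: Main4} that each model is the semisimple category acting on itself, so that the weights are its 6j-symbols. The integrable lattice models follow in Corollary \ref{Cor: lattice}.

On paths which only add cells, our matrices are the seminormal forms of the Hecke algebra \cite{Wen88} and of the Hecke-Clifford algebra \cite{JN}. The use of Cauchy kernels and residues on loops follows the treatment of Brauer and BMW algebras in \cite{JMO,Naz,LeRa}, and the residue form of a hook formula goes back to Kerov \cite{Ker}. The principal graphs and dimensions of $\sC$ are due to Liu \cite{LiuYB}. The generic graph of $\sW$ is due to Bergquist \cite{Ber}, who left the roots of unity open.

The results have two limits. In the orthogonal series we treat the category generated by the vector representation, in its $O(N)$ form, so spinors are not included. Also, 6j-symbols with six arbitrary labels are obtained only as finite sums of the weights, see Remark \ref{Rem: general}.

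\section{Planar Algebras, Quantum Subgroups and Graphs}\label{Sec: categories}

Put $q=e^{i\theta}$ and $z=q-q^{-1}$. In the {\bf generic case} we work over the field $\K\supset\mathbb{C}(q)$ of convergent Puiseux series in $\theta$. Its elements are germs of functions as $\theta\to0^+$, so conjugation and positivity make sense. Square roots are always the non-negative ones.

Let $X$ be a self-dual object, with $\cup:\mathbf 1\to X^2$ and $\cap:X^2\to\mathbf 1$ satisfying the zigzag relations. Put $E=\cup\cap$. A subscript $j$ indicates that a morphism starts at the $j$-th string. The one-click rotation of $f\in\End(X^2)$ is $\F f=\cap_1f_2\cup_3$. By the zigzag relations,
\begin{align}\label{Equ: bend}
\cap_1f_2=\cap_2(\F f)_1,\qquad f_1\cup_2=(\F f)_2\cup_1 .
\end{align}
In particular, if $\F f=kf^{-1}$ for a scalar $k$, then
\begin{align}\label{Equ: slide}
\cap_1f_2f_1=k\cap_2,\qquad E_1f_2f_1=f_2f_1E_2 .
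\end{align}
We write $[f,g,h]=f_1g_2h_1-h_2g_1f_2$. The braid relation for $f$ is $[f,f,f]=0$.

\begin{definition}[\cite{LiuYB}]
The unshaded planar algebra $\sC$ has circle parameter $\cot\theta$. It is generated by $R\in\End(X^2)$, subject to
\begin{align}\label{Equ: C relations}
\F R=iR,\qquad R\cup=0,\qquad R^2=1-\tan\theta\,E,
\end{align}
and the Yang-Baxter relation, which expresses $R_1R_2R_1-R_2R_1R_2$ in terms of the 14 reduced diagrams with fewer crossings. (We orient the plane so that the eigenvalue of $\F$ is $i$.)
\end{definition}

Define
\[
\alpha=\cos\theta\,R+i\sin\theta+\sin\theta\,E,\qquad \gamma=\cos\theta\,R-i\sin\theta-\sin\theta\,E .
\]
Relations \eqref{Equ: C relations} imply that $\alpha-\alpha^{-1}=z$, $\cap\alpha=q\cap$, $\F\alpha=i\alpha^{-1}$, $\F\gamma=i\gamma^{-1}$ and $\gamma=-\F^2\alpha$.

We use three facts from \cite{LiuYB}, see also \cite[\S2]{LR}. Closed diagrams of $\sC$ reduce to scalars. The element $\alpha$ satisfies the braid relation. Generically, the Yang-Baxter relation is the only linear relation, up to scale, among the 16 diagrams which occur above.

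\begin{lemma}\label{Lem: defect}
Suppose an element $R$ of a planar algebra over $\K$ with circle parameter $\cot\theta$ satisfies \eqref{Equ: C relations}. Then $[\alpha,\alpha,\alpha]=[\gamma,\gamma,\gamma]$, and this element is zero iff $R$ satisfies the Yang-Baxter relation.
\end{lemma}

\begin{proof}
Using only \eqref{Equ: C relations}, expand both elements in the 16 diagrams. Both vanish in $\sC$, because $-\gamma$ is the $180^\circ$ rotation of $\alpha$. So both expansions are multiples of the Yang-Baxter relation. In both, $R_1R_2R_1$ has coefficient $\cos^3\theta$.
\end{proof}

We follow \cite{BE} for monoidal supercategories. In particular, odd morphisms on different strings anticommute.

\begin{definition}[\cite{Ber}]\label{Def: W}
Let $\kappa=\pm1$ and $\omega=\pm i$. Put $\delta=\cot\theta+\kappa$ and $t=-i(\kappa\cos\theta+\omega\sin\theta)$. The monoidal supercategory $\sW=\sW(\kappa,\omega)$ is generated by even morphisms $\cup$, $\cap$, $T^{\pm1}\in\End(X^2)$ and an odd morphism $c\in\End(X)$, subject to the zigzag relations and
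\begin{gather*}
\cap\cup=\delta,\qquad T-T^{-1}=z(1-\kappa E),\qquad \F T^{\pm1}=\kappa T^{\mp1},\qquad T\cup=t\cup,\qquad [T,T,T]=0,\\
c^2=1,\qquad Tc_1=c_2T,\qquad c_2\cup=\omega c_1\cup .
\end{gather*}
\end{definition}

We have normalized the circle to be positive. Multiplying $\cup_j$ by $\kappa^{j-1}$ and $\cap_j$ by $\kappa^{j}$ gives the Dubrovnik normalization of \cite{Ber}, with BMW parameters $q$ and $t^{-1}$. Closed diagrams of $\sW$ reduce to scalars by \cite{Ber}.

At $\theta=\pi/2M$ these categories correspond to the following quantum subgroups.
\[
\begin{array}{c|c|c}
\text{category}&\text{group and level}&t^{-1}\\ \hline
\sC& SU(M-1)_{M+1},\quad SU(M+1)_{M-1}&\\
\sW(1,i)& SO(M)_{M+2}&q^{M-1}\\
\sW(1,-i)& SO(M+2)_{M}&q^{M+1}\\
\sW(-1,i)& Sp(M)_{M/2-1}&-q^{M+1}\\
\sW(-1,-i)& Sp(M-2)_{M/2}&-q^{M-1}
\end{array}
\]
The semisimple quotient of $\sC$ is the centralizer algebra of the two quantum subgroups in the first row \cite[\S10]{LiuYB}, \cite[\S2]{EK}. In the symplectic rows, the quantum subgroup is the even part of the semisimple quotient of $\sW$, in the Dubrovnik normalization. For $SO(M+2)_M$, its vector part is obtained by also adjoining the determinant \cite{Ber}.

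The series $SO(M)_{M+2}$ is not treated in \cite{Ber}, but the functor from $\sW$ arises in the same way. By conformal weights, the tensor square of the vector representation meets the free fermion algebra only in the unit and the traceless symmetric square. So the induced object has a single odd automorphism up to scale, which is $c$. None of these identifications is used in our proofs.

\begin{notation}
We view a Young diagram $\lambda$ as particles on the sites $\lambda_j-j\in\mathbb{Z}$. We view a strict partition as particles on the positive sites given by its parts, and the site $0$ as a reservoir. A {\bf move} $m\to m\pm1$ takes a particle across a bond to an empty site, or to or from the reservoir. It is called upward or downward accordingly. The moves are the edges of Young's lattice and of the Schur graph, respectively. The inverse of a move $x$ is denoted by $\bar x$.
\end{notation}

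A move and its inverse are never available at the same vertex. Consequently, a path $\lambda\mu\nu$ of length two is of one of three kinds.
\begin{enumerate}
\item It is a {\bf loop}, namely $\lambda=\nu$.
\item Its moves cross adjacent bonds in the same direction. Then it is the only path of length two from $\lambda$ to $\nu$.
\item Its moves cross disjoint bonds. Then exchanging them gives the only other such path $\lambda\mu'\nu$. The two paths form a {\bf square}.
\end{enumerate}

\begin{lemma}\label{Lem: hexagon}
Suppose two paths with the same endpoints have moves $(x,y,v)$ and $(v,y',x)$. Then $y'=y$, and one of the following holds.
\begin{enumerate}
\item[(a)] The three bonds are pairwise disjoint.
\item[(b)] Both paths are $\lambda\mu\lambda\mu$.
\item[(c)] The graph is the Schur graph, and the hexagon $(x,y,v,\bar x,\bar y,\bar v)$ is a cyclic shift of the one with $x=v=(0\to1)$ and $y=(1\to2)$.
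\end{enumerate}
\end{lemma}

\begin{proof}
The endpoints determine the net flow across each bond, so $y'=y$.

Suppose the three bonds are distinct, and two of them share a site. After a cyclic shift of the hexagon, they are the bonds of $x$ and $y$. The moves $x,y,\bar x,\bar y$ must alternately fill and empty this site. Then $x$ and $\bar x$ have the same effect on it, which is absurd. So (a) holds. If the three bonds are equal, then (b) holds.

Otherwise, after a cyclic shift, $x$ and $v$ cross the same bond and $y$ crosses another. Since $\bar x$ follows $v$, we have $v=x$. The move $y$ can restore only one of the sites changed by $x$. So the other site of $x$ is the reservoir, and (c) holds.
\end{proof}

\section{The Yang-Baxter Relation Planar Algebra for the Generic Case}\label{Sec: YB}

For a Young diagram $\lambda$, let $d_\lambda=\prod\cot(h\theta)$, where $h$ runs over the hook lengths of $\lambda$. Recall that the {\bf angle} of a move is $c\theta$ if it adds a cell of content $c$, and $c\theta+\pi/2$ if it removes one. Angles are taken modulo $\pi$. Generically, the angle determines the move. Put
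\begin{align}\label{Equ: sigma}
\sigma(v)^2=1-\tan^2\theta\cot^2v=\frac{\sin(v-\theta)\sin(v+\theta)}{\cos^2\theta\,\sin^2v}.
\end{align}

\begin{lemma}\label{Lem: residues C}
Fix $\lambda$. For each neighbor $\mu$, let $x_\mu$ be the angle of $\lambda\to\mu$, and let $p_\mu=\tan\theta\,d_\mu/d_\lambda$. Then $p_\mu$ is given by \eqref{Equ: intro R}, and for every neighbor $\mu'$,
\begin{align}\label{Equ: sums C}
\sum_\mu p_\mu=1,\qquad \sum_\mu p_\mu\tan(x_{\mu'}-x_\mu)=0,\qquad \sum_\mu p_\mu\tan^2(x_{\mu'}-x_\mu)=\frac1{p_{\mu'}}-1 .
\end{align}
Moreover, if $\lambda\mu\nu$ has angles $x,y$ and forms a square with $\lambda\mu'\nu$, then
\begin{align}\label{Equ: square C}
d_\lambda d_\nu\,\sigma(y-x)^2=d_\mu d_{\mu'}\,\sigma(y-x+\pi/2)^2 .
\end{align}
\end{lemma}

\begin{proof}
The hook lengths of $\lambda$ and $\mu$ differ only in one row and one column. The ratio $d_\mu/d_\lambda$ telescopes between consecutive corners of $\lambda$, which gives the product in \eqref{Equ: intro R}. Consider
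\[
G_\lambda(u)=\prod_{c\text{ addable}}\cot(u-c\theta)\prod_{c\text{ removable}}\tan(u-c\theta).
\]
The addable and removable contents interlace, so the residue at $x_\mu$ is positive, and it equals $p_\mu$. The function $G_\lambda$ has period $\pi$ and the same limits as $\cot u$ at $\pm i\infty$. Therefore $G_\lambda(u)=\sum_\mu p_\mu\cot(u-x_\mu)$ and $\sum_\mu p_\mu=1$.

The number of factors is odd, so $G_\lambda(u+\pi/2)=-1/G_\lambda(u)$. Thus
\[
1/G_\lambda(u)=\sum_\mu p_\mu\tan(u-x_\mu).
\]
The value and the derivative at $u=x_{\mu'}$ give the rest of \eqref{Equ: sums C}.

Equation \eqref{Equ: square C} is unchanged by rotating the square, so we may assume that $\lambda$ is its smallest vertex. Then
\[
G_\mu(u)/G_\lambda(u)=\tan^2(u-x)\cot(u-x-\theta)\cot(u-x+\theta)=\sigma(u-x+\pi/2)^2/\sigma(u-x)^2 .
\]
Now compare the residues of $G_\mu$ and $G_\lambda$ at $u=y$.
\end{proof}

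We work in the graph planar algebra \cite{Jon00} of Young's lattice. Paths are orthonormal,
\[
\cup(\lambda)=\sum_\mu\sqrt{d_\mu/d_\lambda}\;(\lambda\mu\lambda),\qquad \cap=\cup^* .
\]
The circle parameter is $\cot\theta$ by \eqref{Equ: sums C}. For a 2-box $f$, let $f^{\lambda\nu}_{\mu'\mu}$ be the coefficient of $\lambda\mu'\nu$ in $f(\lambda\mu\nu)$. Then
\begin{align}\label{Equ: rotation}
(\F f)^{\lambda\nu}_{\mu'\mu}=\sqrt{\frac{d_\mu d_{\mu'}}{d_\lambda d_\nu}}\;f^{\mu\mu'}_{\lambda\nu}.
\end{align}

\begin{theorem}\label{Thm: Main1}
The following 2-box satisfies the relations of $\sC$. On loops, in the notation of Lemma \ref{Lem: residues C},
\begin{align}\label{Equ: R loop}
R^{\lambda\lambda}_{\mu'\mu}=i\sqrt{p_\mu p_{\mu'}}\,\tan(x_{\mu'}-x_\mu).
\end{align}
If $\lambda\neq\nu$ and $\lambda\mu\nu$ has angles $x,y$, then
\begin{align}\label{Equ: R other}
R^{\lambda\nu}_{\mu\mu}=\tan\theta\cot(y-x),\qquad R^{\lambda\nu}_{\mu'\mu}=\epsilon\,\sigma(y-x)\quad(\mu'\neq\mu).
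\end{align}
Here $\epsilon=1,i,-1,-i$ when the smallest vertex of the square is $\lambda,\mu',\nu,\mu$, respectively.
\end{theorem}

\begin{proof}
The matrix $R$ is self-adjoint. On squares, $\F R=iR$ follows from \eqref{Equ: square C}, \eqref{Equ: rotation} and the choice of $\epsilon$. The remaining entries are the diagonal and loop entries. The rotation exchanges these two kinds, and $\F R=iR$ follows from $\cot(v+\pi/2)=-\tan v$. By \eqref{Equ: sums C}, $R\cup=0$.

If $\lambda\neq\nu$, then the block $R^{\lambda\nu}$ is $\pm1$, or is a traceless $2\times2$ matrix of determinant $-1$. So its square is $1$. On loops,
\[
(R^2)_{\mu''\mu'}=-\sqrt{p_{\mu''}p_{\mu'}}\sum_\mu p_\mu\tan(x_{\mu''}-x_\mu)\tan(x_\mu-x_{\mu'}).
\]
For $\mu''=\mu'$ this is $1-p_{\mu'}$ by \eqref{Equ: sums C}. For $\mu''\neq\mu'$ the sum equals $1$, by \eqref{Equ: sums C} and the identity $1-\tan a\tan b=(\tan a+\tan b)\cot(a+b)$. Hence $R^2=1-\tan\theta\,E$, and \eqref{Equ: C relations} holds.

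It remains to show that $\Xi=[\alpha,\alpha,\alpha]$ vanishes. Let $J_j$ multiply a path by $e^{2ix}$, where $x$ is its $j$-th angle. We claim that
\begin{align}\label{Equ: JM}
\alpha J_1=J_2\gamma .
\end{align}
On the off-diagonal entries of a square, this holds because the two angles are exchanged. For $\lambda\ne\nu$, the diagonal entries of $\alpha$ and $\gamma$ are $\sin\theta\,e^{\pm i(y-x)}/\sin(y-x)$, so it holds for them too. On loops, $J_2=-J_1$, and the claim reduces to $1+i\tan v=e^{2iv}(1-i\tan v)$ with $v=x_{\mu'}-x_\mu$.

By \eqref{Equ: JM}, $\Xi J_1=J_3[\alpha,\gamma,\gamma]$. The difference $\alpha-\gamma$ is a combination of $1$ and $E$. So by \eqref{Equ: slide} and Lemma \ref{Lem: defect},
\[
[\alpha,\gamma,\gamma]=[\gamma,\gamma,\gamma]=\Xi .
\]
Thus $\Xi J_1=J_3\Xi$. Since $\alpha^*=\alpha^{-1}=\alpha-z$, we have $\Xi^*=\Xi$, and therefore $J_1\Xi=\Xi J_3$.

So a non-zero entry of $\Xi$ connects two paths as in Lemma \ref{Lem: hexagon}. In case (a), each of the two products in $\Xi$ must exchange each pair of moves exactly once. The coefficient of an exchange depends only on the ordered pair of moves, so the entry is zero. In case (b), $\Xi$ maps $\lambda\mu\lambda\mu$ to a multiple of itself. This multiple is zero, because $\cap_1\Xi=0$ by \eqref{Equ: slide}. Therefore $\Xi=0$, and Lemma \ref{Lem: defect} completes the proof.
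\end{proof}

\section{The Clifford BMW Category for the Generic Case}\label{Sec: BMW}

\subsection{Residues}
We identify a strict partition with the set of its parts.

\begin{notation}
Put $\chi_m=\cos((2m+1)\theta)/\cos\theta$, so that $\chi_{-1}=\chi_0=1$. The {\bf label} $A_{\lambda\mu}$ of an edge is $\chi_m$ for the move $m\to m+1$, and $-\chi_m$ for its inverse. Generically, the label determines the move. Define
\begin{gather*}
d_\lambda=\prod_{m\in\lambda}\Big(\frac{\cot m\theta+\kappa}{\sqrt2}\prod_{j=1}^{m-1}\cot j\theta\Big)\prod_{\substack{l,m\in\lambda\\ l<m}}\frac{\tan(m-l)\theta}{\tan(m+l)\theta},\\
w_{\lambda\mu}=2^{|\lambda\triangle\mu|/2}\,\frac{d_\mu}{d_\lambda},\qquad
s(A,B)^2=1-4\sin^2\theta\,\frac{1-AB}{(A-B)^2}.
\end{gather*}
Here the symmetric difference $\lambda\triangle\mu$ has one or two elements.
\end{notation}

Since $\chi_{m-1}+\chi_{m+1}=2\chi_m\cos2\theta$ and $\chi_{m-1}\chi_{m+1}=\chi_m^2-4\sin^2\theta$, we have
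\begin{align}\label{Equ: s}
s(\chi_m,u)^2=\frac{(u-\chi_{m-1})(u-\chi_{m+1})}{(u-\chi_m)^2}.
\end{align}

\begin{lemma}\label{Lem: residues W}
For every $\lambda$ and every label $A'=A_{\lambda\mu'}\neq\pm1$,
\begin{align}\label{Equ: sums W}
\sum_\mu w_{\lambda\mu}=\delta,\qquad \sum_\mu\frac{w_{\lambda\mu}}{A_{\lambda\mu}+A'}=\frac{\kappa}{A'} .
\end{align}
Moreover, if $\lambda\mu\nu$ has labels $A,B$ and forms a square with $\lambda\mu'\nu$, then
\begin{align}\label{Equ: square W}
d_\lambda d_\nu\,s(A,B)^2=d_\mu d_{\mu'}\,s(A,-B)^2 .
\end{align}
\end{lemma}

\begin{proof}
Consider
\[
G_\lambda(u)=\frac{u\cot\theta+\kappa}{u(u-1)}\prod_{l\in\lambda}g_l(u),\qquad
g_l(u)=\frac{(u+\chi_l)(u-\chi_{l-1})}{(u-\chi_l)(u+\chi_{l-1})}.
\]
After cancellation, its poles are $0$ and the labels $A_{\lambda\mu}$, and it vanishes at $-A'$. The residue at $0$ is $-\kappa$. We show that the residue at $A_{\lambda\mu}$ is $w_{\lambda\mu}$.

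First suppose that $\lambda$ has no part other than the one which moves. The residues for $0\to1$ and $1\to0$ are $\delta$ and $(\cot\theta-\kappa)\tan\theta\tan2\theta=2/\delta$, as required. For $m\geq1$, the residues for $m\to m+1$ and $m+1\to m$ are
\[
\frac{(\cos(2m+1)\theta+\kappa\sin\theta)\tan2m\theta}{\sin m\theta\,\sin(m+1)\theta}
\quad\text{and}\quad
\frac{(\cos(2m+1)\theta-\kappa\sin\theta)\tan(2m+2)\theta}{\cos m\theta\,\cos(m+1)\theta}.
\]
Put $k_m^\pm=\cos m\theta\pm\kappa\sin m\theta$. Then $\cos(2m+1)\theta\pm\kappa\sin\theta=k^\pm_{m+1}k^\mp_m$ and $\cos2m\theta=k_m^+k_m^-$. So the two residues are $2r$ and $2/r$, where
\[
r=\frac{k^+_{m+1}\cos m\theta}{k^+_m\sin(m+1)\theta}=\frac{d_{(m+1)}}{d_{(m)}}.
\]
For $m\geq0$, each further part $l$ multiplies the residue at $\pm\chi_m$ by
\[
g_l(\pm\chi_m)=\left(\frac{\tan(m+1-l)\theta}{\tan(m+1+l)\theta}\cdot\frac{\tan(m+l)\theta}{\tan(m-l)\theta}\right)^{\pm1},
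\]
which is its contribution to $d_\mu/d_\lambda$. Therefore
\[
G_\lambda(u)=-\frac\kappa u+\sum_\mu\frac{w_{\lambda\mu}}{u-A_{\lambda\mu}} .
\]
We obtain \eqref{Equ: sums W} from $u\to\infty$ and $u=-A'$.

For \eqref{Equ: square W}, we may assume that $\lambda$ is the smallest vertex of the square. By \eqref{Equ: s}, $G_\mu(u)/G_\lambda(u)=s(A,-u)^2/s(A,u)^2$. Now compare the residues at $u=B$.
\end{proof}

\subsection{Path Spaces}
For a finite set $S$, let $\Cl(S)$ be the Clifford superalgebra with anticommuting odd generators $\psi_s$, $s\in S$, where $\psi_s^2=1$. Its monomials are orthonormal. Put $C_\lambda=\Cl(\lambda)$. To an edge $\lambda\to\mu$ we assign the $C_\lambda$-$C_\mu$ bimodule $\Cl(\lambda\cup\mu)$. To a path $p$ we assign the tensor product $H(p)$ of its edges over the algebras of its inner vertices.

A {\bf stay} of $p$ is a maximal interval of time during which a positive site is occupied. Multiplication identifies $H(p)$ with the Clifford algebra on the set of stays of $p$. If the $j$-th move begins the stay $s$ and ends the stay $s'$, then we define
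\[
a_j(h)=\psi_sh,\qquad b_j(h)=\omega(-1)^{|h|}h\psi_{s'},\qquad h\in H(p).
\]
These are odd bimodule maps, which act on the $j$-th tensor factor with the usual sign rule. They are pairwise anticommuting self-adjoint involutions. Let $A_j$ be the $j$-th label of $p$, and put
\begin{align}\label{Equ: xi eta}
\xi_j=\sqrt{\tfrac{1+A_j}2}\;a_j,\qquad \eta_j=\sqrt{\tfrac{1-A_j}2}\;b_j,\qquad c_j=\xi_j+\eta_j,\qquad \tilde c_j=\xi_j-\eta_j .
\end{align}
For a move to or from the reservoir, one of $a_j,b_j$ is absent, and its coefficient in \eqref{Equ: xi eta} is zero. We have
\begin{align}\label{Equ: cc}
c_j^2=\tilde c_j^{\,2}=1,\qquad \tilde c_jc_j=A_j+2\xi_j\eta_j,\qquad c_j\tilde c_j=A_j-2\xi_j\eta_j .
\end{align}

Consider a loop $\lambda\mu\lambda$. If its first move empties a positive site, then this site has two stays, with generators $\psi$ and $\psi'$, and we put $V(1)=(1+\psi\psi')/\sqrt2$. Otherwise we put $V(1)=1$. Since $\psi V(1)=V(1)\psi'$, this defines an isometric bimodule map $V=V_{\lambda\mu}:C_\lambda\to H(\lambda\mu\lambda)$. Evaluating at $1$, we find $b_2V=\omega a_1V$ and $a_2V=\omega b_1V$. Hence
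\begin{align}\label{Equ: V}
\eta_2V=\omega\xi_1V,\qquad \xi_2V=\omega\eta_1V,\qquad \xi_2\eta_2V=\xi_1\eta_1V .
\end{align}
The space $H(\lambda\mu\lambda)$ is the orthogonal sum of the ranges of
\begin{align}\label{Equ: four}
V,\qquad a_1V,\qquad b_1V,\qquad a_1b_1V,
\end{align}
where absent terms are omitted. Indeed, they are distinct joint eigenspaces of $a_1b_2$ and $a_2b_1$, and their dimensions add up.

Define
\[
\cup=\sum_\mu\sqrt{w_{\lambda\mu}}\,V_{\lambda\mu}\ \text{ on }C_\lambda,\qquad \cap=\cup^*,\qquad D=z(1-\kappa E).
\]
The bimodule $\Cl(\lambda\cup\mu)$ is generated by $1$, and evaluating at $1$ gives
\begin{align}\label{Equ: zigzag}
(V_{\lambda\mu}^*\otimes1)(1\otimes V_{\mu\lambda})=2^{-|\lambda\triangle\mu|/2}.
\end{align}
So the zigzag relations hold. By \eqref{Equ: sums W} and \eqref{Equ: V},
\begin{align}\label{Equ: dots}
\cap\cup=\delta,\qquad c_2\cup=\omega c_1\cup,\qquad \tilde c_2\cup=-\omega\tilde c_1\cup .
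\end{align}

\subsection{The Crossing}

\begin{definition}\label{Def: T}
We define the block $T:H(\lambda\mu\nu)\to H(\lambda\mu'\nu)$. Let $A_1,A_2$ be the labels of $\lambda\mu\nu$, and let $A_2'$ be the second label of $\lambda\mu'\nu$.
\begin{enumerate}
\item If $\mu=\mu'$ or $\lambda=\nu$, then
\begin{align}\label{Equ: T}
T=\frac D2+\frac{D\xi_1\eta_1+\xi_2\eta_2D+\eta_2D\xi_1-\xi_2D\eta_1}{A_1-A_2'},
\end{align}
where $D$ stands for the corresponding block of $D$.
\item Otherwise the two paths form a square, and both spaces are $\Cl(\lambda\cup\nu)$. Then $T$ is the scalar $s(A_1,A_2)$ if the two moves have the same direction, and $\kappa s(A_1,A_2)$ if not. We call this block a {\bf flip}.
\end{enumerate}
Put $T'=T-D$.
\end{definition}

Up to sign, the denominator in \eqref{Equ: T} is the sum of the labels of two moves available at one vertex. So it is non-zero.

\begin{lemma}\label{Lem: sliding}
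We have
\begin{align}
Tc_1&=c_2T, & T'\tilde c_1&=\tilde c_2T', \label{Equ: first pair}\\
T\tilde c_2&=\tilde c_1T, & T'c_2&=c_1T'. \label{Equ: second pair}
\end{align}
On a block which is not a flip, Equations \eqref{Equ: first pair} and $T-T'=D$ determine $T$.
\end{lemma}

\begin{proof}
A flip exchanges the operators of the two moves, and the corresponding block of $D$ is zero. So the equations hold for flips.

For any other block, consider the space of all linear maps $Y:H(\lambda\mu\nu)\to H(\lambda\mu'\nu)$, with the involutions
\[
\sigma_1Y=c_2Yc_1,\qquad \tau_1Y=\tilde c_2Y\tilde c_1,\qquad \sigma_2Y=c_1Yc_2,\qquad \tau_2Y=\tilde c_1Y\tilde c_2 .
\]
Each of $\sigma_1,\tau_1$ commutes with each of $\sigma_2,\tau_2$. By \eqref{Equ: dots} and its adjoint, $\sigma_2D=-\sigma_1D$ and $\tau_2D=-\tau_1D$.

Both $\sigma_1$ and $\tau_1$ anticommute with $Y\mapsto c_1Y$, so each has a fixed space of half the total dimension. A common fixed vector satisfies $A_1Y=A_2'Y$ by \eqref{Equ: cc}, so it is zero. Thus the two fixed spaces are complementary. Let $\pi$ be the projection onto that of $\sigma_1$ along that of $\tau_1$. The unique solution of \eqref{Equ: first pair} with $T-T'=D$ is $T=\pi D$.

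The projection $\pi$ commutes with $\sigma_2$ and $\tau_2$, and $\pi(1+\tau_1)=0=(1-\pi)(1+\sigma_1)$. Hence
\[
\tau_2T=-\pi\tau_1D=T,\qquad \sigma_2T'=(1-\pi)\sigma_1D=T',
\]
which is \eqref{Equ: second pair}.

Finally, put $\Delta=D\tilde c_1-\tilde c_2D$. The solution satisfies $T\tilde c_1-\tilde c_2T=\Delta$. Together with $Tc_1=c_2T$, this gives $2(A_1-A_2')T=c_2\Delta+\Delta c_1$. Expanding the right side by \eqref{Equ: cc}, we obtain \eqref{Equ: T}.
\end{proof}

\begin{lemma}\label{Lem: Reidemeister}
We have $T'=T^*=T^{-1}$, $\F T^{\pm1}=\kappa T^{\mp1}$, $T\cup=t\cup$ and $\cap T=t\cap$.
\end{lemma}

\begin{proof}
Since $D^*=-D$, the pair $((T')^*,T^*)$ has difference $D$. It satisfies \eqref{Equ: first pair}, by the adjoint of \eqref{Equ: second pair}. The flips are real and symmetric. So $T'=T^*$ by Lemma \ref{Lem: sliding}.

Let $o$ be $c$ or $\tilde c$. By \eqref{Equ: dots}, $o_2\cup=\epsilon o_1\cup$ and $\cap o_1=\epsilon\cap o_2$, where $\epsilon=\pm\omega$. If $f$ is even and $fo_2=o_1f$, then
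\[
(\F f)o_1=\epsilon\cap_1o_2f_2\cup_3=\epsilon\cap_1f_2o_3\cup_3=\cap_1f_2o_4\cup_3=o_2\F f .
\]
So $(\kappa\F T',\kappa\F T)$ satisfies \eqref{Equ: first pair}, and its difference is $-\kappa\F D=D$. Thus it agrees with $(T,T')$ away from flips. On a flip, the computation \eqref{Equ: zigzag} shows that the scalar rotates by the rule \eqref{Equ: rotation}. The rotation exchanges the two signs in Definition \ref{Def: T}(2). So the two pairs also agree on flips, by \eqref{Equ: square W}. Hence $\F T=\kappa T'$ and $\F T'=\kappa T$.

Put $K=(\xi_1-\xi_2)(\eta_1-\eta_2)$. This is the numerator in \eqref{Equ: T} when $D$ is replaced by $1$. On a loop $\lambda\mu'\lambda$ with first label $A'$, Equation \eqref{Equ: V} gives $KV=(2\xi_1\eta_1-\omega A')V$. By the orthogonality of \eqref{Equ: four}, the maps $E\xi_1\cup$, $E\eta_1\cup$ and $E\xi_1\eta_1\cup$ vanish. So the component of $T\cup$ on this loop is
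\[
z\sqrt{w_{\lambda\mu'}}\left(\frac{1-\omega-\kappa\delta}2+\Big(\frac1{A'}-\kappa\sum_\mu\frac{w_{\lambda\mu}}{A_{\lambda\mu}+A'}\Big)\xi_1\eta_1\right)V .
\]
The second term vanishes, by \eqref{Equ: sums W} if $A'\neq\pm1$, and because $\xi_1\eta_1=0$ otherwise. Hence $T\cup=t\cup$. Then $T'\cup=\bar t\cup$, and taking adjoints gives $\cap T=t\cap$.

It follows that $T$ commutes with $D$, and so with $T'$. By Lemma \ref{Lem: sliding}, $T'T=TT'$ commutes with $c_1$ and $\tilde c_1$. So it commutes with $A_1$, preserves each $H(\lambda\mu\nu)$, and commutes with $a_1$ and $b_1$.

On a loop, $T'T$ fixes the range of $V$, since $|t|=1$. So it is the identity, by \eqref{Equ: four}. For $\lambda\neq\nu$, we have $K^2=(A_1+A_2)^2/4-1$, and therefore
\[
T'T=\frac{z^2K^2}{(A_1-A_2)^2}-\frac{z^2}4+s(A_1,A_2)^2=1 .
\]
This includes the case without a square, where $s(A_1,A_2)=0$ by \eqref{Equ: s}.
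\end{proof}

\begin{theorem}\label{Thm: Main2}
The maps $\cup$, $\cap$, $c$ and $T$ satisfy the relations of $\sW(\kappa,\omega)$, and $T$ is unitary.
\end{theorem}

\begin{proof}
It remains to show that $\Xi=[T,T,T]$ vanishes. The difference $T-T'$ is a combination of $1$ and $E$. By \eqref{Equ: slide}, applied to $T$ and to $T'$, we can change one crossing at a time:
\begin{align}\label{Equ: heights}
[T,T,T]=[T',T,T]=[T',T',T]=[T',T',T']=[T,T',T'] .
\end{align}
In particular, $\Xi^*=\Xi$. The first and fourth expressions, together with \eqref{Equ: first pair}, give $\Xi c_1=c_3\Xi$ and $\Xi\tilde c_1=\tilde c_3\Xi$. Taking adjoints, we get $c_1\Xi=\Xi c_3$ and $\tilde c_1\Xi=\Xi\tilde c_3$. So $\Xi$ exchanges the labels $A_1$ and $A_3$, and its non-zero blocks are among those of Lemma \ref{Lem: hexagon}.

In case (a), both products in $\Xi$ consist of the same three flips, so the block is zero.

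In case (b), $\Xi$ preserves $H(\lambda\mu\lambda\mu)$. By \eqref{Equ: slide}, $\cap_1\Xi=0$. Hence $\cap_1o\,\Xi=0$ for every $o$ in the algebra generated by $c_1$ and $\tilde c_1$. By \eqref{Equ: four}, the block is zero.

In case (c), we first rotate. By \eqref{Equ: bend}, the one-click rotation of $[f,g,h]$ is $-[h,\F f,\F g]$. So the rotation of $\Xi$ is $-\Xi$, by \eqref{Equ: heights}. Thus we may assume that both paths have moves $0\to1$, $1\to2$, $0\to1$. There is no other path of length three between their endpoints. Put $S_j=T_j-z/2$. Then
\[
S_1=\frac z{1-\chi_1}(\xi_2-a_1)\eta_2,\qquad S_2=-\frac z{1-\chi_1}(\xi_2-a_3)\eta_2 .
\]
We have $S_1^2=S_2^2=\cos^2\theta$ by Lemma \ref{Lem: Reidemeister}, and $\xi_2^2=(1+\chi_1)/2=\cos2\theta$. So
\[
S_1S_2+S_2S_1=-\frac{2\cos2\theta}{1+\cos2\theta}\cos^2\theta=-\cos2\theta .
\]
Consequently,
\[
\Xi=S_1S_2S_1-S_2S_1S_2+\frac{z^2}4(S_1-S_2)=(\cos^2\theta-\cos2\theta-\sin^2\theta)(S_1-S_2)=0 . \qedhere
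\]
\end{proof}

\section{Boltzmann Weights and 6j-Symbols at Roots of Unity}\label{Sec: roots}

Let $\theta_0=\pi/2M$. We take $M\geq3$ for $\sC$ and $M\geq4$ for $\sW$, with $M$ even if $\kappa=-1$.

\begin{notation}
Let $\Gamma$ be the full subgraph on the following vertices.
\[
\begin{array}{ll}
\sC: & \text{Young diagrams with }\lambda_1+\lambda_1'\leq M;\\
\sW(-1,\omega): & \text{strict partitions with }\lambda_1<M/2;\\
\sW(1,\omega): & \text{strict partitions with }\lambda_1+\lambda_2<M,\text{ together with }(M).
\end{array}
\]
Here $\lambda'$ is the transpose of $\lambda$.
\end{notation}

We evaluate the generic formulas at $\theta_0$ on the paths of $\Gamma$. For $\kappa=1$, we need two conventions.

First, the site $M$ is treated as a second reservoir. It carries no Clifford generator, it is not counted in $|\lambda\triangle\mu|$, and $d_{(M)}=1$.

Second, if $M$ is odd, then one bond has label $0$, and we must say how to read \eqref{Equ: T} on the diagonal block of a loop $\lambda\mu\lambda$ across it. Let $P$ and $Q$ be the projections onto the ranges of $V$ and $a_1b_1V$. Put $A=A_{\lambda\mu}$ and
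\[
L=P\xi_1\eta_1+\xi_2\eta_2P+\eta_2P\xi_1-\xi_2P\eta_1,\qquad g=\sum_{\mu'\neq\mu}\frac{w_{\lambda\mu'}}{A+A_{\lambda\mu'}} .
\]
Generically, the block is $\frac z2(1-w_{\lambda\mu}P)+\frac z{2A}(K-w_{\lambda\mu}L)$, with $K$ as in the proof of Lemma \ref{Lem: Reidemeister}. By \eqref{Equ: sums W}, $w_{\lambda\mu}=2-2Ag$. Applying \eqref{Equ: V} to the four summands in \eqref{Equ: four}, we find $K-2L=\omega A(2Q-1)$. So the block equals
\begin{align}\label{Equ: regular}
\frac z2(1-w_{\lambda\mu}P)+zgL+\frac{z\omega}2(2Q-1).
\end{align}
We use this expression when $A=0$.

\begin{theorem}\label{Thm: Main3}
At $\theta=\theta_0$, the formulas of Theorems \ref{Thm: Main1} and \ref{Thm: Main2} are finite on $\Gamma$. They satisfy the relations of $\sC$ and $\sW$ on the paths of $\Gamma$, and the crossings $\alpha$ and $T$ are unitary.
\end{theorem}

\begin{proof}
Let $\Gamma^\circ=\Gamma\setminus\{(M)\}$ for $\sW(1,\omega)$, and $\Gamma^\circ=\Gamma$ otherwise. The neighbors of $\Gamma^\circ$ lie in the set $\Gamma^+$ defined, in the three cases, by
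\[
\lambda_1+\lambda_1'\leq M+1,\qquad \lambda_1\leq M/2,\qquad \lambda_1+\lambda_2\leq M .
\]
Each diagram in a defining relation has at most one bounded region. Fix a labelling of the boundary regions by vertices of $\Gamma^\circ$. The relation then involves a sum over the vertex $\rho\in\Gamma^+$ of the bounded region.

For $0<\theta<\theta_0$ and vertices in $\Gamma^+$, the numbers $d_\lambda$ are positive, and so are $1\pm\chi_m$ for $1\leq m<M$. The radicands of upward flips are positive by \eqref{Equ: sigma} and \eqref{Equ: s}. Those of the other flips are positive by \eqref{Equ: square C} and \eqref{Equ: square W}. So all entries are meromorphic on this interval, and the generic identity continues along it. We let $\theta\to\theta_0$.

Each denominator in a crossing is attached to two moves from one of its corners to adjacent corners. It vanishes at $\theta_0$ only if the moves have the same direction, and either
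\begin{itemize}
\item their contents differ by $M$, in Young's lattice; or
\item they cross bonds $\{m,m+1\}$ and $\{l,l+1\}$ with $m+l+1=M$, in the Schur graph.
\end{itemize}
Suppose the two moves are distinct. If they are upward, then both targets lie outside $\Gamma^\circ$. If they are downward, then their source lies outside $\Gamma^+$. Neither can happen, since at most one corner of a crossing lies in the bounded region. If the two moves are equal, then we are in the situation of \eqref{Equ: regular}. So every entry has a finite limit.

Suppose $\rho\in\Gamma^+\setminus\Gamma$. Then $d_\rho\to0$. The region of $\rho$ is created by a cup, an off-diagonal loop entry or a flip. Each of these is $O(\sqrt{d_\rho})$; for a flip, this follows from \eqref{Equ: square C} or \eqref{Equ: square W}. So the term of $\rho$ disappears in the limit.

Suppose $\kappa=1$ and $\rho=(M)$. The generic value of $d_{(M)}$ tends to $1/\sqrt2$, so the limit of $w_{(M-1),(M)}$ agrees with our convention. Since $\chi_{M-1}\to-1$, both operators attached to the stay at $M$ have coefficient zero in \eqref{Equ: xi eta} in the limit. The map $V$ does not involve the generator of this stay either. So the term of $\rho$ is unchanged when that generator is deleted.

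This proves every relation whose boundary lies in $\Gamma^\circ$. It remains to treat boundaries containing $(M)$, when $\kappa=1$. The map
\[
\iota(\lambda_1,\lambda_2,\ldots)=(M-\lambda_1,\lambda_2,\ldots)
\]
is an automorphism of $\Gamma$, which exchanges $(M)$ and $\emptyset$. It preserves labels, since $\chi_{M-1-m}=-\chi_m$. It preserves $d$, since $\cot(M-j)\theta_0=\tan j\theta_0$. It also matches the stays of corresponding paths. So it preserves all our formulas. The vertices $(M)$ and $\emptyset$ have distance $M\geq4$, so a boundary of length at most six does not contain both. Applying $\iota$ reduces the remaining relations to those already proved. The identities $\alpha^*=\alpha^{-1}$ and $T^*=T^{-1}$ are preserved by the limit and by $\iota$.
\end{proof}

For $\sC$, let every $C_\lambda$ be the ground field. Let $H_n$ be the direct sum of the spaces of all paths of length $n$ starting at $\emptyset$. It is a right module over $\bigoplus_\lambda C_\lambda$. By the semisimple quotient of $\sC$ or $\sW$, we mean the quotient by negligible morphisms, completed under direct sums, even idempotents and, for $\sW$, the parity shift.

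\begin{theorem}\label{Thm: Main4}
Both generically and at $\theta_0$, the assignment $X^n\mapsto H_n$ induces an equivalence from the semisimple quotient to the direct sum of the categories of finite-dimensional $C_\lambda$-modules (supermodules for $\sW$). Under this equivalence, the action of the category on itself by right multiplication is the path model. In particular, Equations \eqref{Equ: R loop}, \eqref{Equ: R other} and Definition \ref{Def: T} are its Boltzmann weights.
\end{theorem}

\begin{proof}
We show by induction that $\End(X^n)\to\End(H_n)$ is onto. This is clear for $n\leq1$. Assume it for $n$. Bending one string, we see that every module map between $H_{n-1}$ and $H_{n+1}$ comes from diagrams. Each $C_\lambda$ is a simple superalgebra. So the image of $\End(X^{n+1})$ contains all the summands of $\End(H_{n+1})$ with $|\lambda|\leq n-1$.

The other summands consist of upward paths. On paths from $\emptyset$, by \eqref{Equ: JM} and \eqref{Equ: second pair},
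\[
J_1=1,\qquad J_{j+1}=\alpha_jJ_j\gamma_j^{-1};\qquad\qquad \tilde c_1=c_1,\qquad \tilde c_{j+1}=T_j^{-1}\tilde c_jT_j .
\]
These entrywise identities persist at $\theta_0$, as in the proof of Theorem \ref{Thm: Main3}. So the image contains the operators $J_j$ for $\sC$, and the operators $A_j,\xi_j,\eta_j$ for $\sW$.

Distinct upward moves have distinct angles or labels, also on $\Gamma$ at $\theta_0$. Therefore the image contains the projection onto each upward path. For $\sW$, it also contains the operators $a_j,b_j$ of that path, and these generate the endomorphisms of the right module $H(p)$. Any two upward paths with the same endpoint are connected by flips, and these flips are non-zero by \eqref{Equ: sigma} and \eqref{Equ: s}. This completes the induction. By bending strings, the functor is full.

The trace of $f\in\End(X^n)$ is a scalar, so it can be computed in the path model at the vertex $\emptyset$. Since $\cap=\cup^*$, it is a faithful positive functional of the image of $f$. By fullness, the kernel of the functor is exactly the ideal of negligible morphisms. Every simple $C_\lambda$-module is a summand of $H_{|\lambda|}$, up to parity. So the induced functor is an equivalence. It commutes with right multiplication by construction.
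\end{proof}

\begin{corollary}\label{Cor: lattice}
Each row of the table in \S\ref{Sec: categories} has an explicit integrable face model on the finite graph $\Gamma$.
\end{corollary}

\begin{proof}
For $\sC$, the operators $\alpha_j$ give a local representation of the Hecke algebra, and so do the operators $\gamma_j^{-1}$. Thus $W(u)=e^{iu}\alpha-e^{-iu}\alpha^{-1}$ satisfies
\[
W_1(u)W_2(u+v)W_1(v)=W_2(v)W_1(u+v)W_2(u),
\]
and likewise for $\gamma^{-1}$. For $\sW$, the operators $T_j$ and $\kappa E_j$ give a local representation of the BMW algebra, to which Jones' Baxterization \cite{Jon90} applies.
\end{proof}

The Baxterization of $\sC$ as an abstract algebra was studied in \cite{PR}. Corollary \ref{Cor: lattice} realizes it on a finite set of heights.

\begin{example}
Take $\sC$ with $M=3$ and $\lambda=(1)$. The neighbors $(1^2)$, $(2)$, $\emptyset$ have angles $-\pi/6$, $\pi/6$, $\pi/2$, and $p_\mu=1/3$. So
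\[
R^{\lambda\lambda}=\frac i{\sqrt3}\begin{pmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{pmatrix}.
\]
It is diagonalized by the Fourier matrix of $\mathbb{Z}_3$, as expected for $SU(2)_4\subset SU(3)_1$.
\end{example}

\begin{remark}\label{Rem: general}
By Theorem \ref{Thm: Main4}, the 6j-symbols for $X_\lambda\otimes X\otimes X\to X_\nu$ are the eigenvectors of the block $(\lambda,\nu)$ of the crossing. For $\sC$, the projections onto the channels $(2)$ and $(1^2)$ are $\frac12(1-\tan\theta\,E\pm R)$. At $\theta_0$, each entry of these projections takes $O(M)$ trigonometric operations, for Young diagrams of any size in $\Gamma$.

A 6j-symbol with six arbitrary labels is the value of a planar diagram, so it is a finite state sum in our weights. We have no closed form for these sums. They contain the general 6j-symbols of the Hecke algebra, whose difficulty is noted in \cite{LR}.
\end{remark}

\end{document}
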